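\documentclass[a4paper,oneside,12pt]{amsart}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cDA}{\mathcal D(A)}
\newcommand{\bD}{\mathbb D}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hol}{\operatorname{Hol}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Generators of composition semigroups]{A short proof of the generation
theorem\\ for $C_0$-semigroups of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B33 (primary), 47D06 (secondary)}
\keywords{$C_0$-semigroup, composition operator, holomorphic flow}

\begin{abstract}
Gallardo-Guti\'errez and Yakubovich showed that, on a wide class of Banach
spaces of analytic functions in the unit disc, a $C_0$-semigroup with generator
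$Af=G\cdot f'$ must consist of composition operators. We give a short proof of
their theorem. It follows the semigroup along a single arc and then tests it on
the Cauchy kernels. No local flow has to be constructed or extended, and no norm
has to be estimated.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{semigroup} on a Banach space $\cB$ is a family $\{T_t\}_{t\ge0}$ of
bounded operators with $T_0=I$ and $T_{t+s}=T_sT_t$. It is a
\emph{$C_0$-semigroup} when all its orbits $t\mapsto T_tf$ are norm continuous.
Its \emph{generator} is the operator
\[
Af=\lim_{t\to0^+}\frac{T_tf-f}{t},
\]
whose domain $\cDA$ consists of those $f$ for which the limit exists. We need
only two textbook facts about $C_0$-semigroups \cite[Section II.1]{EN}: $\cDA$
is dense in $\cB$, and for $f\in\cDA$ the orbit of $f$ stays in $\cDA$ and is
continuously differentiable, with derivative $AT_tf$.

A \emph{holomorphic flow} on the unit disc $\bD$ is a family $\{\phi_t\}_{t\ge0}$
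of analytic maps of $\bD$ into itself such that
\begin{enumerate}
\item[1)] $\phi_0$ is the identity function $\id(z)=z$;
\item[2)] $\phi_{t+s}=\phi_t\circ\phi_s$ for $t,s\ge0$;
\item[3)] $t\mapsto\phi_t(z)$ is continuous for each $z\in\bD$.
\end{enumerate}
A semigroup given by $T_tf=f\circ\phi_t$ for such a flow is called a
\emph{semigroup of composition operators}. Berkson and Porta \cite{BP} proved
that for every holomorphic flow the limit $G(z)=\lim_{t\to0^+}(\phi_t(z)-z)/t$
exists and is analytic in $\bD$, and that the induced semigroup on the Hardy space
$H^2$ has generator $Af=G\cdot f'$. In the converse direction, Avicou, Chalendar
and Partington \cite{ACP1,ACP2} obtained the following result. Here
\emph{quasicontractive} means that $\|T_t\|\le e^{\omega t}$ for some real
$\omega$.

\begin{thmA}
On $H^2$ and on the Dirichlet space, the operator $Af=G\cdot f'$, with $G$ analytic
and with maximal domain, generates a quasicontractive $C_0$-semigroup exactly
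when it generates a $C_0$-semigroup of composition operators.
\end{thmA}

Gallardo-Guti\'errez and Yakubovich \cite{GY} removed quasicontractivity and
treated all spaces satisfying condition $(\star)$ below. Their proof builds a
local flow that depends analytically on the initial point, establishes its local
group law, and runs it backwards to identify $T_t$ near the origin. It then uses
the growth of $\|z^n\|_\cB$ to show that the flow preserves $\bD$, and invokes an
extension theorem \cite[Proposition 3.3.1]{Sh} to reach all positive times. Their
later work with Siskakis on weighted composition operators \cite{GSY} follows the
same plan.

Arendt and Chalendar \cite{AC} independently reached the same conclusion by
studying the escape times of the equation $\gamma'=G(\gamma)$; see \cite{Be} for
a weighted version. They assume either an evaluation condition (E), which gives
a quick proof but excludes the disc algebra, or a density condition (D) together
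with further hypotheses. Neither (E) nor (D) follows from $(\star)$.

Our purpose is to prove the theorem of \cite{GY}, in its full generality, by a
shorter argument. We construct no flow in advance. We define $\phi_t=T_t\id$ and
check the formula $T_tf=f\circ\phi_t$ on one small arc. For a Cauchy kernel this
formula becomes an algebraic identity, which spreads to the whole disc and forces
$\phi_t(\bD)\subset\bD$. The flow properties are then inherited from $\{T_t\}$.
The complex analysis involved is the inverse function theorem, the identity
theorem and the maximum principle.

Section~\ref{sec:main} contains the statement and the complete proof. In
Section~\ref{sec:remarks}, which the proof does not depend on, we show that the
method also works under weaker hypotheses.

\medskip

\textbf{Remark.} Recovering $\phi_t$ as $T_t\id$, and passing from small to large
times through $T_t=(T_{t/n})^n$, are ideas from \cite{GY}. The computation in
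Claim~1 is the classical method of characteristics, which appears in this setting
in \cite{GY} and, in a form closer to ours, in \cite[Section 3]{AC}. The use of
$1/(w-z)$ in Claim~2 is modelled on the familiar way of finding the characters of
the disc algebra. What we add is the observation that one arc and these kernels
suffice.

\section{The generation theorem on spaces of analytic functions}\label{sec:main}

Write $\Hol(\bD)$ for the space of analytic functions on $\bD$, with the topology
of locally uniform convergence, and $\cO(\overline\bD)$ for the space of functions
analytic in a neighborhood of $\overline\bD$. As in \cite{GY}, we consider Banach
spaces $\cB$ with continuous inclusions
\[
\cO(\overline\bD)\hookrightarrow\cB\hookrightarrow\Hol(\bD). \tag{$\star$}
\]
From the first inclusion we use only that $\cB$ contains $\id$ and the Cauchy
kernels
\[
k_w(z)=\frac1{w-z},\qquad |w|>1 .
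\]

\begin{mainthm}[\cite{GY}]
Suppose that $\cB$ satisfies $(\star)$ and that $G\in\Hol(\bD)$. Define
$Af=G\cdot f'$ on $\cDA=\{f\in\cB: G\cdot f'\in\cB\}$. Then $A$ is the generator
of a $C_0$-semigroup on $\cB$ if and only if it is the generator of a
$C_0$-semigroup of composition operators.
\end{mainthm}

\begin{proof}
Only one implication needs proof. Let $A$ generate the $C_0$-semigroup $\{T_t\}$,
and put
\[
\phi_t=T_t\id\in\Hol(\bD),\qquad t\ge0 .
\]
If $G\equiv0$, then $T_t=I$ and we are done. Otherwise, near a point where
$G\neq0$, take a primitive of $1/G$ vanishing at that point. Its local inverse,
restricted to a short real interval, is an injective curve
$\gamma:[0,2\delta]\to\bD$ with $\gamma'=G\circ\gamma$. Let
$\Gamma=\gamma([0,\delta])$. By the identity theorem, two functions in $\Hol(\bD)$
that agree on the arc $\Gamma$ are equal.

\medskip
\noindent\underline{Claim 1:} If $0\le t\le\delta$, then $\phi_t(\Gamma)\subset\bD$
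and $T_tf=f\circ\phi_t$ on $\Gamma$ for all $f\in\cB$.
\smallskip

For $f\in\cDA$, set $u(t,x)=(T_tf)(\gamma(x))$. The orbit of $f$ is $C^1$ in
$\cB$, hence in $\Hol(\bD)$, so $u$ is $C^1$ and
\[
\frac{\partial u}{\partial t}=(AT_tf)(\gamma(x))
=G(\gamma(x))\,(T_tf)'(\gamma(x))=\frac{\partial u}{\partial x}.
\]
Thus $u$ is constant on the segments $t+x=\mathrm{const}$, which gives
\begin{equation}\label{eq:shift}
(T_tf)(\gamma(x))=f(\gamma(x+t)),\qquad t,x\in[0,\delta].
\end{equation}
Both sides are continuous in $f$ and $\cDA$ is dense, so \eqref{eq:shift} holds for
all $f\in\cB$. For $f=\id$ it says that $\phi_t(\gamma(x))=\gamma(x+t)\in\bD$.
Substituting this in \eqref{eq:shift} proves Claim~1.

\medskip
\noindent\underline{Claim 2:} If $0\le t\le\delta$, then $\phi_t(\bD)\subset\bD$.
\smallskip

Let $|w|>1$. Claim~1 for $f=k_w$ gives
\[
(w-\phi_t)\cdot T_tk_w=1
\]
on $\Gamma$, and therefore on $\bD$. So $\phi_t$ never takes the value $w$. Hence
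$|\phi_t|\le1$ on $\bD$. The inequality is strict on $\Gamma$, so by the maximum
principle it is strict everywhere. This proves Claim~2.

\medskip

For $t\le\delta$ and $f\in\cB$, the function $f\circ\phi_t$ is now analytic in
$\bD$ and agrees with $T_tf$ on $\Gamma$, so the two are equal. For arbitrary $t$,
choose $n$ with $t/n\le\delta$. Then $T_t=(T_{t/n})^n$ is also composition with an
analytic self-map of $\bD$, and that map is $T_t\id=\phi_t$. Finally,
$\phi_0=\id$,
\[
\phi_{t+s}=T_sT_t\id=T_s\phi_t=\phi_t\circ\phi_s ,
\]
and $\phi_t(z)=(T_t\id)(z)$ is continuous in $t$. Thus $\{\phi_t\}$ is a
holomorphic flow, and it induces $\{T_t\}$.
\end{proof}

Note that the maximality of $\cDA$ was not needed. It is enough that the generator
acts by $Af=G\cdot f'$ on its own domain.

\section{On the hypotheses of the Main Theorem:\\ Two remarks}\label{sec:remarks}

On spaces such as $H^\infty$, nontrivial semigroups of composition operators are
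never strongly continuous. For this reason, a version of the Main Theorem with a
weaker continuity requirement was asked for in \cite[Section 3]{GY}. Kruse
\cite[Section 6]{Kr} gave one for sequentially complete Saks spaces with the mixed
topology. Since the proof above contains no estimates, it gives a version with no
norm at all.

\begin{prop}
Let $X$ be a linear space with $\cO(\overline\bD)\subset X\subset\Hol(\bD)$, and let
$\{T_t\}_{t\ge0}$ be a semigroup of linear maps of $X$. The following are
equivalent.
\begin{itemize}
\item[(i)] There is a holomorphic flow $\{\phi_t\}$ with $T_tf=f\circ\phi_t$ for
all $f\in X$ and $t\ge0$.
\item[(ii)] Every orbit $t\mapsto T_tf$ is continuous in $\Hol(\bD)$, and for some
$G\in\Hol(\bD)$,
\[
\lim_{t\to0^+}\frac{(T_tf)(z)-f(z)}{t}=G(z)f'(z),\qquad f\in X,\ z\in\bD .
\]
\end{itemize}
\end{prop}

\begin{proof}
Assume (i). By Vitali's theorem, $t\mapsto\phi_t$ is continuous in $\Hol(\bD)$, and
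hence so is $t\mapsto f\circ\phi_t$. The formula in (ii) follows from the chain rule
and the theorem of Berkson and Porta quoted in the introduction.

Assume (ii). Applying the formula to $T_tf$, we see that the continuous function
$t\mapsto(T_tf)(z)$ has right derivative $G(z)(T_tf)'(z)$, which is jointly
continuous in $t$ and $z$. A continuous function with a continuous right derivative
is $C^1$. If $G\equiv0$, it follows that $T_t=I$. Otherwise, for every $f\in X$ the
function $u$ of Claim~1 is $C^1$ and satisfies
$\partial u/\partial t=\partial u/\partial x$. So \eqref{eq:shift} holds on $X$
without any density argument, and the rest of the proof of the Main Theorem applies
unchanged.
\end{proof}

Some assumption that ties the space to the unit circle is necessary, as
\cite[Section 3]{AC} shows by restricting to $\bD$ the Hardy space of a larger disc.
Following \cite{AC}, call $\bD$ \emph{maximal} for $\cB$ if there is no open disc
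$W$, centered on the unit circle, such that every $f\in\cB$ extends analytically to
$\bD\cup W$. The Cauchy kernels show that $(\star)$ implies maximality. The next
statement therefore contains the Main Theorem. It also shows that, for the disc,
condition (D) can be dropped from \cite[Theorem 4.1]{AC}.

\begin{prop}
Let $\cB\hookrightarrow\Hol(\bD)$ be a Banach space that contains $\id$ and for which
$\bD$ is maximal, and let $G\in\Hol(\bD)$. If the generator of a $C_0$-semigroup on
$\cB$ acts by $Af=G\cdot f'$ on its domain, then it is a semigroup of composition
operators.
\end{prop}

\begin{proof}
Only Claim~2 needs a new proof. Fix $t\le\delta$, and let $U$ be the component of
$\phi_t^{-1}(\bD)$ that contains $\Gamma$. By Claim~1 and the identity theorem,
$T_tf=f\circ\phi_t$ on $U$ for all $f\in\cB$. Suppose that $U\neq\bD$.

Since $\phi_t$ is injective on $\Gamma$, the zeros of $\phi_t'$ are isolated. So the
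set $V=\{z\in\bD:\phi_t'(z)\neq0\}$ is connected and dense in $\bD$, and it meets
$U$. It is not contained in $U$, for otherwise the maximum principle would give
$\phi_t(\bD)\subset\bD$, that is, $U=\bD$. Hence there is a point
$a\in V\cap\partial U$, and necessarily $|\phi_t(a)|=1$.

Let $\psi:W\to\bD$ be the local inverse of $\phi_t$ at $a$, where $W$ is a small
disc centered at $\phi_t(a)$. The set $\psi(W\cap\bD)$ is a connected subset of
$\phi_t^{-1}(\bD)$, and it contains all points of $U$ close enough to $a$. It
therefore lies in $U$. Thus $(T_tf)\circ\psi=f$ on $W\cap\bD$, so every $f\in\cB$
extends analytically to $\bD\cup W$. This contradicts maximality.
\end{proof}

\end{document}
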